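# Anticontinuum limit of the skin modes in a nonlinear Hatano-Nelson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an open Hatano-Nelson chain with Kerr nonlinearity, each linear skin mode gives rise to a family of nonlinear skin modes. From numerical continuation, Many Manda, Carretero-González, Kevrekidis and Achilleos conjectured that the $q$-th focusing family reaches the anticontinuum limit at a state with exactly $q$ excited sites of alternating sign. We prove this conjecture for every chain length, every mode number and every non-reciprocity $t>0$. For all but finitely many $t$, the family is a single smooth curve and this state is its only end. The proof shows that the folds of a family cancel in pairs, and it also applies to disordered chains. We further prove that the excited sites are the $q$ sites next to the favored edge whenever $t\le 1/4$. For the higher modes of positive energy, this never happens when $t\ge 3/10$. These bounds are independent of the chain length and bracket the numerically observed threshold $t_c\approx0.25$. Finally, we show that the states reached are spectrally stable near the anticontinuum limit.

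## I. Introduction

The Hatano-Nelson (HN) chain [1] is the simplest lattice with non-reciprocal hopping. With open boundaries, all of its linear modes accumulate at one edge, which is known as the non-Hermitian skin effect [2]. Early studies of its stationary states under a Kerr nonlinearity treated short chains and unidirectional hopping [3,4].

Many Manda *et al.* [5] considered general non-reciprocity $t$. They showed by perturbation theory that a family of nonlinear skin modes (NLSMs) emerges from each linear mode, and they followed these families numerically to the anticontinuum (AC) limit of vanishing coupling. They conjectured that the $q$-th family arrives at a state of $q$ out-of-phase sites. They also observed that these sites are packed against the edge below a threshold that did not depend on the length, for chains of up to 50 sites. The threshold was $t_c\approx0.57$ for $q=1$ and $t_c\approx0.25$ for $q>1$.

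Related work has described skin solitons [6] and observed them in photonic lattices [7]. NLSMs have been studied through the fixed points of the shooting map [8] and through Wannier reductions [9], and bifurcations of continuum versions have been analyzed [10]. To our knowledge, none of these studies determines where the $q$-th family ends.

The closest rigorous results concern the reciprocal discrete nonlinear Schrödinger (DNLS) equation. Using global bifurcation theory [11], Panayotaros [12] proved that the normal modes of a finite chain are connected to states of the AC limit; see also Ref. [13]. The standard tools of that theory do not fix the number of excited sites. Conservation of nodes shows only that this number is at least $q$, and degree theory on a smooth branch gives only its parity. A branch that folds twice could apparently end with $q+2$ sites.

Here we rule this out and prove the conjecture. We count the sign changes of the *difference* of two solutions on the same branch. This quantity and its relation to Morse indices are familiar from Jacobi systems and scalar parabolic equations [14]. We combine it with a parity count over pairs of points at equal height, as in the mountain-climbing problem [15], and find that each type of fold occurs an even number of times. The same argument gives a selection rule for branches that join two AC states. Such mergers were tabulated numerically for the DNLS equation in Ref. [16].

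Section II contains the main results and the fold-pairing argument. Section III concerns stability, and Sec. IV lists open questions. The Appendices contain the remaining proofs.

## II. Nonlinear skin modes

The model of Ref. [5] is

$$i\frac{d\psi_n}{d\tau}=C(\psi_{n+1}+t\psi_{n-1})+\sigma|\psi_n|^2\psi_n ,\tag{1}$$

with $n=1,\dots,N$, $\psi_0=\psi_{N+1}=0$, $C>0$ and $t>0$. We take $\sigma=+1$ until Sec. II B. Substituting $\psi_n=\sqrt C\,y_ne^{-iE\tau}$ with real $E$, and writing $a=E/C$, gives

$$y_{n+1}+ty_{n-1}=(a-y_n^2)\,y_n,\qquad y_0=y_{N+1}=0 .\tag{2}$$

Taking $y$ real is no restriction, since a global phase makes $y_1$ real and the recurrence then makes every $y_n$ real.

The matrix $H$ defined by $(Hy)_n=y_{n+1}+ty_{n-1}$ is self-adjoint for the product $\langle x,y\rangle=\sum_n t^{-n}x_ny_n$. Its eigenvalues are

$$E_q=2\sqrt t\,\cos\frac{q\pi}{N+1},\qquad q=1,\dots,N .$$

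The AC limit is $a\to\infty$. For $q\le N/2$ we have $E_q>0$, and increasing $a$ from $E_q$ is the continuation of Ref. [5], in which $E=E_q$ is fixed and $C$ goes from 1 to 0. For the other modes one can fix $C$ and raise $E$.

To define the families, put $y_1=s$ and $y_n=s\,r_n(a,s)$, where

$$r_0=0,\qquad r_1=1,\qquad r_{n+1}=(a-s^2r_n^2)\,r_n-tr_{n-1}.$$

With $R=r_{N+1}$, let

$$\Sigma=\{(a,s):\ s\ge0,\ R(a,s)=0\}.$$

The points of $\Sigma$ with $s>0$ are the nonzero solutions of Eq. (2), up to sign. The points with $s=0$ are the linear modes $(E_q,0)$. The **$q$-th family** $\Gamma_q$ is the connected component of $\Sigma$ that contains $(E_q,0)$. We call $t$ **regular** if $\nabla R\neq0$ everywhere on $\Sigma$. This condition always holds at $s=0$, because $R(a,0)=\det(a-H)$ has simple roots.

Let $z(x)$ be the number of sign changes in $(x_1,\dots,x_N)$, ignoring zeros. We use the discrete Sturm theorem [17] in the following form.

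> For any real diagonal matrix $D$, the eigenvalues of $D-H$ are simple, and the eigenvector of the $j$-th lowest one has $z=j-1$.

By the three-term recurrence, such an eigenvector has nonzero end entries, and any zero entry lies between two entries of opposite sign. Hence *$z$ is constant in a neighborhood of any such eigenvector*.

For a solution $y$ we define

$$L_-=a-H-\operatorname{diag}(y_n^2),\qquad L_+=a-H-3\operatorname{diag}(y_n^2).$$

The Morse index $\operatorname{ind}(y)$ is the number of negative eigenvalues of $L_+$. The following facts come from standard arguments [11,18] and are proved in Appendix A.

**Lemma 1.**

(a) On each component of $\Sigma$, $z(r)$ is constant, and it equals $q-1$ on $\Gamma_q$. Every point of $\Gamma_q$ other than $(E_q,0)$ has $s>0$ and $a>E_q$. Those close to $(E_q,0)$ have index $q$.

(b) Every nonzero solution satisfies $\max_n y_n^2\le a+1+t$.

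(c) There is a number $A$, locally uniform in $t$, such that the solutions with $a\ge A$ form $3^N$ disjoint curves, which are graphs over $a$ and depend continuously on $t$. They are labeled by the codes $\eta=\lim_{a\to\infty}y/\sqrt a\in\{0,\pm1\}^N$. On the curve with code $\eta\ne0$, the matrix $L_+$ is invertible, $z(y)=z(\eta)$, and $\operatorname{ind}(y)$ equals the number $M(\eta)$ of nonzero (excited) sites of $\eta$.

We identify $\eta$ with $-\eta$. We call $\eta$ an **end** of a component of $\Sigma$ if its curve lies in that component.

### A. Focusing regime

Part (i) of the following theorem is the conjecture of Ref. [5].

**Theorem 1.** Let $1\le q\le N$.

(i) For every $t>0$, the family $\Gamma_q$ contains a path from the $q$-th linear mode to an end with exactly $q$ excited sites, whose signs alternate.

(ii) For each $N$, all but finitely many $t>0$ are regular, and the exceptions are algebraic numbers. For regular $t$, $\Gamma_q$ is a single analytic curve and has exactly one end.

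(iii) For regular $t$, every unbounded component of $\Sigma$ other than $\Gamma_1,\dots,\Gamma_N$ has two ends $\eta,\eta'$. They satisfy $z(\eta)=z(\eta')$ and $|M(\eta)-M(\eta')|=1$.

*Proof.* The first sentence of (ii) is proved in Appendix B. In Steps 1–4 we assume that $t$ is regular.

*Step 1: the shape of the components.* The set $\Sigma$ is closed in the plane, and it is an analytic one-dimensional manifold with boundary points $(E_q,0)$. By Lemma 1(b), its part below any given value of $a$ is compact.

By Lemma 1(a), $\Gamma_q$ has exactly one boundary point, so it is a half-line along which $a\to\infty$. Any curve of Lemma 1(c) contained in it is a terminal segment, so it has exactly one end. This completes (ii). In the same way, an unbounded component without boundary is a line with two ends.

*Step 2: the index changes exactly at folds.* Let $\Gamma$ be an unbounded component, parametrized by arclength. The vector $v=\partial_sy$ solves the linearized recurrence with $v_0=0$ and $v_1=1$. This is also the recurrence for the leading principal minors of $L_+$. Therefore, on $\Sigma$,

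$$\det L_+=v_{N+1}=\partial_s(sR)=s\,\partial_sR .$$

The unit tangent is $(\dot a,\dot s)=\pm(\partial_sR,-\partial_aR)/|\nabla R|$, with one sign along all of $\Gamma$. For $s>0$, it follows that $\dot a$ vanishes, or changes sign, exactly where $\det L_+$ does. The zeros of $\dot a$ are finite in number, because $\dot a$ is analytic and does not vanish for $a\ge A$.

Let $y^*$ be a zero of $\dot a$ with $s>0$, and let $m=\operatorname{ind}(y^*)$. Since the eigenvalues of $L_+$ are simple, nearby points have index $m$ or $m+1$. If $\dot a$ keeps its sign, the index is the same on both sides. Otherwise $a$ has a strict local extremum, and the index passes between $m$ and $m+1$. We then call $y^*$ a *fold of type $m$*. Let $F_m$ be the number of such folds on $\Gamma$.

*Step 3: differences of solutions.* If $y\ne y'$ solve Eq. (2) with the same $a$, then

$$\big[a-H-\operatorname{diag}(y_n^2+y_ny_n'+y_n'^2)\big](y-y')=0 .\tag{3}$$

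Thus $y-y'$ is an eigenvector of the kind in the Sturm theorem, and $z(y-y')$ does not change under small displacements of the pair.

Suppose next that $y$ and $y'$ both tend to a fold $y^*$ of type $m$. By Eq. (3), every limit point of $(y-y')/\|y-y'\|$ is a null vector of $L_+$ at $y^*$. Zero is the $(m+1)$-th eigenvalue of that matrix. Hence $z(y-y')=m$ for pairs close to the fold.

*Step 4: the parity count.* For a level $a$ that contains no fold, let $\Pi_m(a)$ be the number of unordered pairs of distinct points of $\Gamma$ at that level with $z(y-y')=m$. We compare $\Pi_m$ just below and just above an arbitrary level $a^*$, where $a^*>E_q$ if $\Gamma=\Gamma_q$.

Near each point $p$ of $\Gamma$ at level $a^*$ there are $d_-(p)$ points on a slightly lower level and $d_+(p)$ points on a slightly higher one. We have $(d_-,d_+)=(0,2)$ or $(2,0)$ at a fold, and $(1,1)$ otherwise. By compactness, this accounts for all points on the nearby levels. There are two kinds of pairs:

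* Two distinct points $p,p'$ give $d_\pm(p)d_\pm(p')$ pairs. By Step 3, all these pairs have the same value of $z$. Their number has the same parity on both sides of $a^*$.
* A fold gives one further pair, on one side only. By Step 3, its value of $z$ is the type of the fold.

Consequently, modulo 2, $\Pi_m$ changes across $a^*$ by the number of folds of type $m$ at that level.

On $\Gamma_q$, a level slightly above $E_q$ contains exactly one point, by Lemma 1(a) and Steps 1 and 2. So does every level $a\ge A$. In both cases $\Pi_m=0$, and therefore

$$F_m\ \text{is even for every } m .\tag{4}$$

The index thus passes between $m$ and $m+1$ an even number of times for every $m$, so its final value equals its initial value $q$. By Lemma 1, the end has $M(\eta)=q$ and $z(\eta)=q-1$. This proves (i) for regular $t$.

On a component with two ends, every $\Pi_m$ vanishes at low levels. At high levels there is exactly one pair. Hence exactly one $F_m$ is odd, and the indices of the two ends differ by one. Together with Lemma 1, this proves (iii).

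*Step 5: exceptional $t$.* Choose regular values $t_j\to t$ and a common $A$. After passing to a subsequence, all the families $\Gamma_q(t_j)$ have the same end $\eta$, which has $q$ alternating sites. Their parts with $a\le A$ are uniformly bounded compact arcs. A further subsequence converges in the Hausdorff metric to a compact connected subset of $\Sigma(t)$. This subset contains $(E_q,0)$ and the point at $a=A$ on the curve with code $\eta$. Hence $\eta$ is an end of $\Gamma_q(t)$. Finally, the components of a semialgebraic set are path connected [19]. ∎

Exceptional values do occur. For $t=1$ and $N=3q-1$, the exact solution

$$y=\sqrt{a-1}\,(1,1,0,-1,-1,0,\dots)$$

leaves the $q$-th linear mode at $E_q=1$ and ends with $2q$ excited sites. By Theorem 1(i), the same family also has a $q$-site end, which is reached through a secondary bifurcation. Reference [5] noted a pitchfork of this kind for $q=1$. The restriction to regular $t$ in part (ii) therefore cannot be dropped.

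The proof does not use the homogeneity of the chain. Consider

$$J_n^+y_{n+1}+J_n^-y_{n-1}+V_ny_n+\gamma_ny_n^3=ay_n ,\tag{5}$$

with arbitrary real $V_n$ and positive $J_n^\pm$ and $\gamma_n$. The linear part is again diagonally similar to a symmetric Jacobi matrix. Lemma 1 and Steps 1–4 hold with changed constants, and with $y_n\simeq\eta_n\sqrt{a/\gamma_n}$ in the AC limit. On $R=0$ we have $\partial R/\partial V_N=-r_N/J_N^+\ne0$, so almost every $V_N$ is regular by Sard's theorem. Step 5 can then be carried out by varying $V_N$. Hence *Theorem 1(i) holds for every chain of the form (5)*, with the modes ordered by decreasing eigenvalue. This includes disordered DNLS and HN chains.

We now return to Eq. (2) and ask which sites are excited. The code packed against the left edge is

$$\eta^{(q)}=\big(1,-1,\dots,(-1)^{q-1},0,\dots,0\big).$$

**Theorem 2.** The following statements hold for every $N$, whether or not $t$ is regular.

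(i) If $0<t\le1/4$, then $\eta^{(q)}$ is the only end of $\Gamma_q$, for every $q$. For $q=1$ this holds for $0<t\le1/2$.

(ii) If $t\ge3/10$ and $2\le q\le N/2$, then $\eta^{(q)}$ is not an end of $\Gamma_q$.

The proof is in Appendix C. For $2\le q\le N/2$, the packed end is therefore lost within the interval $1/4\le t\le 3/10$, however long the chain and however high the mode. The lower bound agrees with the numerical value $t_c\approx0.25$ of Ref. [5].

### B. Defocusing regime

The substitution $y_n\to(-1)^ny_n$, $a\to-a$ reverses the sign of the nonlinearity and exchanges the modes $q$ and $N+1-q$ [5]. Theorem 1 covers all mode numbers, so it also describes the case $\sigma=-1$.

As $E/C\to-\infty$, the $q$-th defocusing family reaches a state with exactly $q-1$ *empty* sites. Two successive excited sites separated by $h$ empty ones have relative sign $(-1)^h$. For regular $t$, this state is the only end. A continuation at fixed $E>0$, as in Ref. [5], covers only the part $a>0$ of this family, with $C\to\infty$ corresponding to $a\to0$.

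## III. Stability near the anticontinuum limit

We perturb a focusing NLSM by replacing $y$ with $y+\alpha+i\beta$, where $\alpha$ and $\beta$ are small and real. Equation (1) gives $\dot\alpha=-CL_-\beta$ and $\dot\beta=CL_+\alpha$. The mode is therefore spectrally stable exactly when all eigenvalues of $L_+L_-$ are real and nonnegative.

For the DNLS equation, Pelinovsky, Kevrekidis and Frantzeskakis [20] proved that the stable AC states are the alternating ones. Reference [5] checked stability for two and three adjacent alternating sites when $t\neq1$. The DNLS count carries over to all codes and all $t$, as follows.

Along the curve with code $\eta$, the matrix $T=L_+L_-/a^2$ tends to a diagonal matrix, with entries 0 on the excited sites and 1 elsewhere. For large $a$, let $X_0$ and $X_1$ be its spectral subspaces for the eigenvalues near 0 and near 1. The symmetric form $B(x,x')=a\langle L_+^{-1}x,x'\rangle$ satisfies

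$$B(Tx,x')=\langle L_-x,x'\rangle/a ,$$

so $T$ is self-adjoint for $B$. Since $L_+/a\to\operatorname{diag}(1-3\eta_n^2)$, the form $B$ is negative definite on $X_0$ and positive definite on $X_1$. Hence $T$ has real eigenvalues and a $B$-orthogonal eigenbasis.

This basis also diagonalizes the form of $L_-$, and the negative entries correspond exactly to the positive eigenvalues of $T$ in $X_0$. By the Sturm theorem, $L_-$ has $z(\eta)$ negative eigenvalues and one zero eigenvalue. Since $\dim X_0=M(\eta)$, the matrix $T$ has exactly

$$M(\eta)-z(\eta)-1$$

negative eigenvalues. This number vanishes for the ends in Theorem 1(i).

**Corollary.** For every $N$, $q$ and $t>0$, the $q$-th linear mode is connected to a branch of NLSMs that is spectrally stable for all sufficiently large $E/C$.

## IV. Conclusions and future challenges

We have proved that the $q$-th linear skin mode of the focusing HN chain is connected to an out-of-phase $q$-site state of the AC limit. The reason is Eq. (4): whatever folds a smooth family has, their effects on the Morse index cancel. We have also bounded, uniformly in the length and the mode number, the non-reciprocity at which the excited sites stop being packed against the edge.

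Several questions remain open. Theorem 2 does not show that the packed end is lost at a single value of $t$, and for $q=1$ it gives only a lower bound. The positions of the excited sites for larger $t$ are not determined. The Corollary concerns spectral stability only, and it does not address the instabilities found at intermediate couplings [5,9]. In higher dimensions the Sturm theorem is unavailable, so a different argument would be needed.

## Appendix A: The linear and anticontinuum limits

Here we prove Lemma 1.

(a) On $\Sigma$ we have $L_-r=0$ with $r\neq0$, so $z(r)$ is locally constant. It equals $q-1$ at $(E_q,0)$. Hence $\Gamma_q$ contains no other linear mode, and zero is the $q$-th eigenvalue of $L_-$ throughout $\Gamma_q$.

For $s>0$, each eigenvalue of $a-H-\nu\operatorname{diag}(y_n^2)$ is strictly decreasing in $\nu$, because both $y$ and the eigenvector have a nonzero first entry. The $q$-th eigenvalue vanishes at $\nu=1$. Taking $\nu=0$ gives $a>E_q$, and taking $\nu=3$ gives $\operatorname{ind}(y)\ge q$. Near $(E_q,0)$, the $(q+1)$-th eigenvalue of $L_+$, if there is one, is close to $E_q-E_{q+1}>0$. The index there is thus $q$.

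(b) At a site where $|y_n|$ is largest, Eq. (2) gives $|a-y_n^2|\le1+t$.

(c) The vector $x=y/\sqrt a$ solves $x_n-x_n^3=(Hx)_n/a$. By (b), every solution with large $a$ is close to a code $\eta$. The Jacobian $L_+/a$ tends to $\operatorname{diag}(1-3\eta_n^2)$, which is invertible and has $M(\eta)$ negative entries. The implicit function theorem gives the curves and their indices.

Now take a maximal run of consecutive entries of $y$ with the same strict sign. At its largest entry in modulus, Eq. (2) gives $y_n^2\ge a-1-t$. Hence, for large $a$, every run contains an excited site, and $z(y)=z(\eta)$. ∎

## Appendix B: Finitely many exceptional values of $t$

Let $P=sR=y_{N+1}$, which is an integer polynomial in $a,s,t$. Let $K$ be the algebraically closed field of Puiseux series in $t$ over $\mathbb C$. In this Appendix, $|\cdot|$ denotes its ultrametric absolute value, which equals $e^{-\alpha}$ on a series with leading power $t^\alpha$. For $|x|\le1$, we write $\bar x$ for the value of $x$ at $t=0$.

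We show that

$$P=\partial_aP=\partial_sP=0,\qquad s\ne0\tag{B1}$$

has no solution in $K^2$. By the Nullstellensatz, some power $s^l$ then lies in the ideal generated by these three polynomials over $\mathbb Q(t)$. After clearing denominators, $D_N(t)s^l$ lies in the ideal they generate in $\mathbb Z[a,s,t]$, for some nonzero integer polynomial $D_N$. Every exceptional $t$ is a root of $D_N$, which proves the claim in Theorem 1(ii).

Suppose that (B1) holds. Then $v=\partial_sy$ satisfies $L_+v=0$, and $L_+\partial_ay=-y$. Hence $\langle v,y\rangle=0$. With $\theta=t^{1/2}$, $\phi_n=\theta^{-n}y_n$ and $\chi_n=\theta^{-n}v_n$, we obtain

$$\theta(\phi_{n+1}+\phi_{n-1})=(a-y_n^2)\phi_n,\qquad \theta(\chi_{n+1}+\chi_{n-1})=(a-3y_n^2)\chi_n,\tag{B2}$$

$$\sum_n\phi_n\chi_n=0 .\tag{B3}$$

Equation (B2) gives a maximum principle:

> (MP) If $|\phi_n|$ is maximal at $n$, then $|a-y_n^2|\le|\theta|$. If $|\chi_n|$ is maximal at $n$, then $|a-3y_n^2|\le|\theta|$.

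Similarly, Eq. (2) gives $|y_n|^2\le\max(|a|,1)$ for all $n$. We distinguish three cases.

*Case $|a|>1$.* For $x=y/\sqrt a$ we have $\bar x_n^3=\bar x_n$. Thus $|a-3y_n^2|=|a|$ at every site, which contradicts (MP).

*Case $|a|=1$.* Setting $t=0$ gives a complex solution of $P=\partial_aP=\partial_sP=0$ with $a\neq0$. Now $P=f^N(s)$ is an iterate of $f(x)=ax-x^3$. We exclude this by an arithmetic argument of the kind used for transversality in complex dynamics [21].

Since $\partial_sP=\prod_nf'(y_n)$ vanishes, some $y_j$ with $j\le N$ is a critical point $c(a)=\pm\sqrt{a/3}$. Put $m=N+1-j$. Because $f'(c)=0$, the derivative $\partial_aP$ equals the total derivative of $f^m(c(a))$ with respect to $a$.

Write $f^k(c)=c\,\zeta_k(\beta)$ with $\beta=2a/3$. Then

$$\zeta_1=\beta,\qquad \zeta_{k+1}=\tfrac12\beta\,\zeta_k(3-\zeta_k^2),\qquad \zeta_m=\beta^m\prod_{k=1}^{m-1}\frac{3-\zeta_k^2}{2},$$

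and $\beta$ must be a nonzero multiple root of $\zeta_m$.

The coefficients of $\zeta_k$ lie in $\mathbb Z[1/2]$, and $\zeta_k(0)=0$. Modulo 3 the recurrence reads $\zeta_{k+1}\equiv\beta\zeta_k^3$, so $\zeta_k\equiv\beta^{\deg\zeta_k}$. By Eisenstein's criterion at 3, each polynomial $\zeta_k^2-3$ is irreducible over $\mathbb Q$. These polynomials have different degrees, so all nonzero roots of $\zeta_m$ are simple. This is a contradiction.

*Case $|a|<1$.* Let $\rho=\max(|a|,|\theta|)<1$, and let $k\ge1$ be the first index with $|y_k|^2\le\rho$. The inequality $|\theta y_{n-1}|<|y_n|$ holds for $n=1$. If it holds for some $n<k$, the cubic term dominates in Eq. (2), and $|y_{n+1}|=|y_n|^3>|\theta y_n|$. It therefore holds up to $n=k$. In particular $y_k\ne0$, so $k\le N$.

Put $\mu_n=\max(|\theta y_{n-1}|,|y_n|)$. Then $\mu_k^2\le\rho$, and Eq. (2) gives $\mu_{n+1}\le\rho\mu_n$ whenever $\mu_n^2\le\rho$. Altogether,

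$$|y_n|^2>\rho\ \ (1\le n<k),\qquad |y_k|^2\le\rho,\qquad |y_n|^2<\rho\ \ (n>k).\tag{B4}$$

If $|a|>|\theta|$, then (B4) and (MP) show that $|\phi_n|$ and $|\chi_n|$ are maximal only at $n=k$. The sum (B3) then has a single dominant term and cannot vanish.

If $|a|\le|\theta|$, then (B2) and (B4) show that $|\phi_n|$ and $|\chi_n|$ increase strictly up to $n=k$, and do not exceed their values at $k$ afterwards. Rescale both vectors so that $\phi_k=\chi_k=1$. Let $\lambda$ and $g$ be the values of $a/\theta$ and $y_k^2/\theta$ at $t=0$.

The vectors $\bar\phi$ and $\bar\chi$ vanish for $n<k$ and at $n=N+1$. For $k<n\le N$, both solve $x_{n+1}+x_{n-1}=\lambda x_n$. They are therefore proportional, and hence equal. Their equations at $n=k$ give $\lambda-g=\lambda-3g$, so $g=0$.

Thus $\bar\phi$ is an eigenvector of a real symmetric tridiagonal matrix on the sites $k,\dots,N$. It follows that $\lambda$ is real, and so is $\bar\phi$, since $\bar\phi_k=1$. Then $\sum_n\bar\phi_n\bar\chi_n\ge1$, which contradicts (B3). ∎

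## Appendix C: Bounds on the critical non-reciprocity

Here we prove Theorem 2. We write Eq. (2) as $y_{n+1}=f(y_n)-ty_{n-1}$ with $f(x)=ax-x^3$, and we use the ratios $\kappa_n=y_{n+1}/y_n$.

Call a solution **$k$-packed** if, after a global change of sign, its first $k$ entries alternate strictly in sign and $y_k>y_{k+1}>\dots>y_N>0$. For part (i) we use one of two settings:

* (S1) $t\le1/4$, $q$ is arbitrary, and $a_*=1.3$.
* (S2) $t\le1/2$, $q=1$, and $a_*=1.7$.

In both settings $E_q<a_*$. We show that every point of $\Gamma_q$ at $a=a_*$ is $q$-packed, and that this property cannot be lost for $a\ge a_*$.

### 1. The solutions at $a=a_*$

We begin with (S1). Here $f(x)<0.6$ for $x\ge0$, and $|y_n|<1.6$ by Lemma 1(b). We first identify two kinds of pairs $(x,x')=(y_n,y_{n+1})$ after which the recurrence stays positive forever. Since $y_{N+1}=0$, neither kind can occur with $n\le N$ in a solution or in its negative.

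*First kind:*

$$0\le x\le0.93,\qquad x/4\le x'\le0.6,\qquad x'>0 .\tag{C1}$$

The function $h(x)=f(x)-0.245x=x(1.055-x^2)$ is concave for $x\ge0$. Evaluating it at $0$, $0.147$, $0.2325$ and $0.6$ shows that, on $[0,0.6]$,

$$h(x)\ge\min(x,\,0.2325),\qquad h(x)\ge\min(x/0.98,\,0.15).$$

The next entry $x''=f(x')-tx$ satisfies $x''<0.6$ and $x''-0.245x'\ge h(x')-x/4$. By the first bound on $h$, a pair satisfying (C1) is mapped into the set

$$\{0<x\le0.6,\ \ 0.245x\le x'\le0.6\}.$$

By the second bound, this set is mapped into itself.

*Second kind:*

$$0<x\le x'\le g(x),\qquad g(x)=0.324+1.351x-x^3 .\tag{C2}$$

We show that the next pair satisfies (C1). The maximum of $g$ on $x\ge0$ is below $0.93$, and $x''<0.6$. It remains to prove $x''\ge x'/4$, for which it suffices that

$$G(x')\equiv4.2x'-4x'^3\ge x .$$

There are three ranges of $x'$.

* If $x'\le0.893$, then $x'^2<0.8$, so $G(x')\ge x'\ge x$.
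* If $0.893<x'\le0.91$, then $x<0.8$, because $g(0.8)=0.8928$ and $g$ decreases beyond $0.8$. Also $G(x')\ge G(0.91)=0.807716$.
* If $0.91\le x'\le0.93$, the tangent to the concave function $g$ at $0.71$ gives $x'\le1.039822-0.1613x\le1.04-0.161x$. The concave function $0.161\,G(x')+x'$ exceeds $1.04$ at both endpoints, since $G(0.91)=0.807716$ and $G(0.93)=0.688572$. Hence $G(x')\ge x$.

Now let $y$ be any nonzero solution at $a=1.3$. Let $k\ge1$ be the first index with $y_ky_{k+1}\ge0$, and choose the sign so that $y_k>0$. The number $p=-y_{k-1}\ge0$ satisfies $p^3-1.3p\le y_k+0.4$. For $k\ge2$ this follows from the equation at site $k-1$, and for $k=1$ it is trivial.

The tangent at $p=1.44$ gives $p^3-1.3p\ge4.92p-6.372$. Hence $tp\le0.324+0.051y_k$, and

$$y_{k+1}=f(y_k)+tp\le g(y_k)<0.93 .$$

Since (C2) is excluded, $0\le y_{k+1}<y_k$.

Let $j\ge k$ be the largest index with $y_k>\dots>y_j>0$, and suppose that $j<N$. Each possibility for $y_{j+1}$ leads to an excluded pair.

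* If $y_{j+1}\ge y_j$, then $j>k$ and $y_{j+1}\le f(y_j)\le g(y_j)$. This is (C2).
* If $y_{j+1}=0$, then $(-y_{j+1},-y_{j+2})=(0,ty_j)$ satisfies (C1).
* If $y_{j+1}<0$, then $j>k$, so $y_j<0.93$ and $f(y_j)>0$. Thus $x=-y_{j+1}<ty_{j-1}<0.4$. The number $x'=-y_{j+2}=f(x)+ty_j$ then satisfies $x\le x'\le g(x)$, which is (C2).

Hence $j=N$ and $y$ is $k$-packed. On $\Gamma_q$, Lemma 1(a) forces $k=q$.

In setting (S2), put $Z=\sqrt{0.73}$, so that $f(x)<Z$ for $x\ge0$. The concave function $h(x)=f(x)-0.47x$ satisfies $h(0.47Z)>Z/2$ and $h(Z)=Z/2$. Hence $h(x)\ge\frac12\min(x/0.47,Z)$ on $[0,Z]$, and the set

$$\{0<x\le Z,\ \ 0.47x\le x'\le Z\}$$

is mapped into itself. A positive solution with $y_{n+1}\ge y_n$ for some $n\ge1$ would enter this set, because $y_{n+1}\le f(y_n)<Z$. Every positive solution at $a=1.7$ is therefore 1-packed.

### 2. Persistence for $a\ge a_*$

Suppose that the first $q$ entries of a solution alternate and that $y_q>0$. Put $Y=y_q^2$ and $b=t|y_{q-1}|/y_q$. If $y_{q+1}\neq0$, the equations at sites $q$ and $q+1$ and the definition of $b$ give

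$$Y=a-\kappa_q+b,\qquad \kappa_{q+1}=a-\kappa_q^2Y-\frac{t}{\kappa_q},\qquad b^2Y=t^2y_{q-1}^2 .\tag{C3}$$

Being $q$-packed is an open condition. We show that it is also closed among the nonzero solutions with $a\ge a_*$.

A limit of $q$-packed solutions satisfies the defining inequalities weakly. It has no zero entry, because a zero must lie between entries of opposite sign. Thus $0<\kappa_n\le1$ for $q\le n<N$, and $\kappa_N=0$. For $q<n<N$, Eq. (2) gives

$$\kappa_{n+1}-\kappa_n=y_n^2(1-\kappa_n^2)+t\left(\frac1{\kappa_{n-1}}-\frac1{\kappa_n}\right).\tag{C4}$$

If $\kappa_n\ge\kappa_{n-1}$, all later ratios are nondecreasing, which contradicts $\kappa_N=0$. Hence $\kappa_q>\kappa_{q+1}>\dots>\kappa_N$, and we only need to exclude $\kappa_q=1$.

Suppose that $\kappa_q=1$, and write $\kappa=\kappa_{q+1}$. By (C3), $Y=a-1+b$ and $\kappa=1-t-b<1$. We claim that

$$\kappa>0\quad\text{and}\quad Y\kappa(1+\kappa)>t .\tag{C5}$$

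In (S2), we have $b=0$, $Y\ge0.7$ and $\kappa\ge1/2$, so the product is at least $0.525$.

In (S1), Lemma 1(b) and (C3) give $b^2(a-1+b)\le(a+5/4)/16$. For $a\ge1.3$ this forces $b<0.47$, so $\kappa>0.28$. Moreover, $Y\ge\max(1.05-\kappa,\,0.3)$. It follows that $Y\kappa>0.21$, and the product exceeds $0.21\times1.28>1/4$. This proves (C5).

Since $\kappa>0$, we have $q+1<N$, and (C4) gives

$$\kappa_{q+2}-\kappa_{q+1}=(1-\kappa)\big[Y(1+\kappa)-t/\kappa\big]>0 .$$

This contradicts the decrease of the ratios, so the condition is closed.

Consider the points of $\Gamma_q$ with $a\ge a_*$ that are not $q$-packed. None of them lies at $a=a_*$, so they form an open and closed subset of $\Gamma_q$. This subset does not contain $(E_q,0)$, so it is empty.

Now let $\eta$ be any end of $\Gamma_q$. The solutions along it are $q$-packed, and every run of equal signs contains an excited site (Appendix A). The excited sites are therefore $1,\dots,l$ for some $l\ge q$. If $l>q$, then as $a\to\infty$,

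$$y_l^2-y_{l-1}^2=\kappa_{l-1}-\kappa_l+t\left(\frac{y_{l-2}}{y_{l-1}}-\frac{y_{l-1}}{y_l}\right)\longrightarrow1-t+t\,\frac{\eta_{l-2}}{\eta_{l-1}},$$

where $\eta_0=0$. The limit is at least $1-2t>0$ in (S1) and at least $1-t>0$ in (S2). This contradicts $|y_l|<|y_{l-1}|$. Hence $\eta=\eta^{(q)}$. An end exists by Theorem 1, so part (i) is proved.

### 3. The range $t\ge3/10$

Let $2\le q\le N/2$. Then $a\ge E_q>0$ on $\Gamma_q$, and $q+2\le N$. Let $U$ be the set of points of $\Gamma_q$ at which $r_1,\dots,r_q$ alternate strictly and $\kappa_q=r_{q+1}/r_q<4/3$. This set is open in $\Gamma_q$. Whenever the first $q$ entries alternate strictly, the condition $z(r)=q-1$ forces $r_q,\dots,r_N$ to be nonzero and of one sign.

At a limit point of $U$, the first $q$ entries still alternate strictly. Indeed, a zero before site $q$ would not separate opposite signs, and $r_q=0$ would force $r_{q+1}=0$. In particular, the linear mode, which has $r_2/r_1=E_q>0$, is not in the closure of $U$. To prove that $U$ is closed, it remains to exclude $\kappa_q=4/3$ at a point with $s>0$.

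At such a point, $\kappa_{q+1}>0$ and $0\le\kappa_{q+2}\le a-t/\kappa_{q+1}$. Hence $\kappa_{q+1}\ge t/a\ge0.3(2-a)$, and (C3) gives

$$\tfrac{16}{9}Y\le1.3a-0.825,\qquad a=Y+\tfrac43-b .$$

Eliminating $a$ yields $\frac{43}{90}Y<1.3(0.7-b)$, so

$$b<0.7,\qquad Y<2.8\,(0.7-b).\tag{C6}$$

On the other hand, the equation at site $q-1$ gives $y_{q-1}^2\ge a+t/b$. By (C3), $b^2Y\ge0.09a+0.027/b$. Substituting for $a$ and using $b<0.7$, we find

$$(b^2-0.09)\,Y\ge0.12-0.09b+\frac{0.027}{b}>0.095 .$$

In particular $b>0.3$. The maximum of the cubic $(b^2-0.09)(0.7-b)$ on $[0.3,0.7]$ is below $0.033$. By (C6), the left side is therefore below $2.8\times0.033<0.095$, which is a contradiction.

Thus $U$ is open and closed in $\Gamma_q$ and does not contain the linear mode, so it is empty. Along the curve with code $\eta^{(q)}$, the first $q$ entries alternate and $\kappa_q\to0$. That curve therefore does not lie in $\Gamma_q$, which proves part (ii). ∎
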